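\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Channel capacity and minimax bounds for Gaussian\\ location mixtures in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the difficulty of estimating a Gaussian location mixture in squared Hellinger distance depends on the dimension. Suppose that the mixing measure is supported on an arbitrary compact set $\Theta\subset\R^d$, and let $C\ge1$ be the Shannon capacity of the Gaussian channel with input alphabet $\Theta$. We prove that the sample size needed for any fixed accuracy lies between $e^{C-O(\sqrt C)}$ and $d\,e^{C+O(\sqrt C)}$, with constants that depend on neither $\Theta$ nor $d$. Beyond this threshold we bound the risk in terms of $C$ and $n/d$ alone, with an optimal exponent. For sub-Gaussian tails with parameter $\Gamma$, the minimax risk is $n^{-1+o(1)}$ when $d\ll\log n$, but it is $(d/n)^{\min\{1/2,\,2/(2+\Gamma)\}+o(1)}$ when $\log n\ll d\ll n$. In the latter range a bounded $p$th moment gives the rate $(\log(n/d))^{-p/2}$. For a fixed ball we find the exponent of the rate for all $d\le n$. The rate is $n^{-a/(2a-1)+o(1)}$ when $d=(\log n)^a$ with $a\ge1$, and it is of order $\sqrt{d/n}$ when $d$ is a power of $n$.
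\end{abstract}

\section{Introduction}

Write $\phi$ for the standard normal density on $\R^d$ and put $\phi_u:=\phi(\cdot-u)$. Each probability measure $G$ on $\R^d$ defines a Gaussian location mixture
\[
f_G:=\int\phi_u\,dG(u).
\]
Given independent observations $X_1,\dots,X_n$ from $f_G$, we wish to estimate $f_G$ in the squared Hellinger distance $h^2(f,g):=\int(\sqrt f-\sqrt g)^2\in[0,2]$. The minimax risk over a class $\GG$ of mixing measures is
\[
R_n(\GG):=\inf_{\hat f}\sup_{G\in\GG}\E\,h^2(\hat f,f_G),
\]
where $\hat f$ ranges over estimators that are probability densities. We write $R_n(\Theta)$ when $\GG$ consists of all probability measures on a compact set $\Theta$, and $B(\rho)$ for the closed Euclidean ball of radius $\rho$ about the origin.

For fixed $d$ this problem is well understood. Kim and Guntuboyina \cite{KG} considered two classes:
\begin{enumerate}
\item $\GG_1(\Gamma)$, defined by $G\{\|u\|>t\}\le\Gamma e^{-t^2/\Gamma}$ for all $t>0$;
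\item $\GG_2(p,K)$, defined by $\int\|u\|^p\,dG(u)\le K^p$.
\end{enumerate}
Their lower bounds, together with the upper bounds of Saha and Guntuboyina \cite{SG} (which extend \cite{GvdV,Zhang}), give the rates $1/n$ and $n^{-p/(p+d)}$ up to powers of $\log n$. The exact order under sub-Gaussian tails is now known to be $(\log n)^d/n$, by Hundrieser and Manole \cite{HM} for $d=1$ and Wang and Li \cite{WL} for every fixed $d$. For a compact interval, Chen and Wu \cite{CW} showed that the order is $\log n/(n\log\log n)$.

These bounds have constants that depend on $d$, and $(\log n)^d/n$ already exceeds one when $d>\log n/\log\log n$. They therefore leave open the basic question about the curse of dimensionality: how many observations does a mixture in $\R^d$ require when $d$ is large? Jia, Polyanskiy and Wu \cite{JPW} express the risk through local Hellinger entropy, which remains to be computed. Doss, Wu, Yang and Zhou \cite{DWYZ} obtain the rate $d/n$ when $G$ has a bounded number of atoms in a bounded ball. We know of no matching bounds for the nonparametric problem in growing dimension.

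We show that the answer is given by the capacity
\[
C(\Theta):=\sup_{G:\,G(\Theta)=1}\int\KL(\phi_u\|f_G)\,dG(u).
\]
Put $L:=\log(n/d)$, a notation used throughout. For every compact set $\Theta$ of large capacity $C$, the risk is close to its largest possible value $2$ if $\log n$ is below $C$ by a large multiple of $\sqrt C$. It is close to $0$ if $L$ is above $C$ by a large multiple of $\sqrt C$. No symmetry, convexity or product structure is assumed. Past the threshold we prove, with a universal constant $A$, that
\begin{equation}\label{intro}
R_n(\Theta)\le AL\Big(\frac dn\Big)^{\EE(C/L)},\qquad
\EE(r):=\begin{cases}\frac12-r,&0\le r\le\frac14,\\ (1-\sqrt r)^2,&\frac14\le r\le1,\\ 0,&r\ge1,\end{cases}
\end{equation}
and that the function $\EE$ cannot be improved. We then determine the rates for $\GG_1(\Gamma)$ and $\GG_2(p,K)$ when $\log n\ll d\ll n$, and for a fixed ball when $d\le n$. In particular, the nearly parametric rate for sub-Gaussian mixing measures is lost once $d\gg\log n$. The exponent is then at most $1/2$, and for $\Gamma>2$ it depends on $\Gamma$.

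The closest earlier ideas come from information theory. Wyner \cite{Wyner}, Han and Verd\'u \cite{HV} and Hayashi \cite{Hayashi} approximate the output law of a channel by sampling its input. For memoryless channels, the logarithm of the number of atoms needed is asymptotic to the capacity. Our upper bounds use their sampling argument, together with a bound on the information density that holds for every set $\Theta$ and every input law on it. That bound rests on a convexity theorem of W.-K.~Chen \cite{Chen}. Goldfeld et al.\ \cite{GGNP} connect Gaussian-smoothed empirical measures with $\chi^2$-information, and prove exponential lower bounds for entropy estimation. Romanov, Bendory and Ordentlich \cite{RBO} show that capacity determines whether labels help in recovering the random centres of a finite mixture, which is a different problem. Upper bounds of the type $\sqrt{d/n}$ for mixtures with bounded likelihood ratios go back to \cite{LB,RPM}.

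Section \ref{sec:main} states the results and describes the arguments. Section \ref{sec:proofs} contains the proofs, beginning in Subsection \ref{sec:prelim} with the known facts that they use.

\section{Main Results}\label{sec:main}

The letters $A$ and $c$ denote positive constants that may change from line to line. They are universal unless we say otherwise. We write $a\ll b$ for $a/b\to0$ along a sequence with $n\to\infty$.

The first theorem concerns the sample complexity $n^*(\Theta,\epsilon):=\min\{n\ge1:R_n(\Theta)\le\epsilon\}$.

\begin{theorem}\label{thm:cap}
For every $\epsilon\in(0,2)$ there is a constant $A_\epsilon$ such that, for every $d\ge1$ and every compact $\Theta\subset\R^d$ with capacity $C\ge1$,
\[
e^{C-A_\epsilon\sqrt C}\le n^*(\Theta,\epsilon)\le d\,e^{C+A_\epsilon\sqrt C}.
\]
\end{theorem}

Thus $\log n^*\sim C$ whenever $C/\log(2d)\to\infty$, whatever the accuracy. By Shannon's formula, the ball $B(\sqrt{sd})$ has $n^*=(1+s)^{d/2+o(d)}$. For the cube $[-a,a]^d$ we get $\log n^*=d\,C([-a,a])+O(\sqrt d)$. The factor $d$ cannot be removed from the upper bound, by Theorem \ref{thm:rate}(c) below. Nor can it be inserted in the lower bound, because embedding $\Theta$ in a larger space changes neither $C$ nor $n^*$.

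The proof shows that the information density $\log(\phi_u(X)/f_G(X))$, where $X\sim\phi_u$, has sub-Gaussian fluctuations with variance parameter twice its mean. A peeling argument turns this into a bound in terms of $C$ that is uniform in $G$. Every $f_G$ is then close to a mixture with about $e^C$ atoms, which gives the upper bound. For the lower bound we put $G$ on a random subset of a code with about $e^C$ words.

The second theorem describes the risk beyond the threshold.

\begin{theorem}\label{thm:rate}
Let $\Theta\subset\R^d$ be compact with capacity $C$.
\begin{enumerate}
\item[(a)] The bound \eqref{intro} holds for all $n\ge3d$.
\item[(b)] If $C\ge1$, $n\ge3$ and $k=\lceil641\log n\rceil$, then
\[
c\min\Big\{1,\frac{e^{C-8\sqrt C}}n\Big\}\le R_n(\Theta)\le A\binom{d+k}{d}\frac{e^C d\log n}{n}.
\]
Hence $R_n(\Theta)=n^{o(1)}\min\{1,e^C/n\}$ when $d\ll\log n$, uniformly over such $\Theta$.
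\item[(c)] Suppose that $\log n\ll d\ll n$, and let $\Theta=B(\sqrt{2rL})$ for a fixed $r$. If $0<r<1$, then $C/L\to r$ and $R_n(\Theta)=(d/n)^{\EE(r)+o(1)}$. If $r>1$, then $R_n(\Theta)\to2$.
\end{enumerate}
\end{theorem}

The map $r\mapsto1-\EE(r)$ is the inverse of the detection boundary of Ingster \cite{Ingster} and Donoho and Jin \cite{DJ}. This reflects the construction for (c). We place atoms in independent random directions and give each the largest weight at which the sample carries less than order $d$ information about it. We then show that $\sqrt{f_G}$ is nearly additive over the atoms, and that its spherical harmonics of high degree cannot be predicted from the data.

The same construction gives the lower bounds in high dimension for the two classes of \cite{KG}.

\begin{theorem}\label{thm:tails}
Fix $\Gamma,p,K>0$. If $d\ll\log n$, then $R_n(\GG_1(\Gamma))=n^{-1+o(1)}$. If $\log n\ll d\ll n$, then
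\begin{equation}\label{eq:sg}
R_n(\GG_1(\Gamma))=\Big(\frac dn\Big)^{\min\{\frac12,\frac2{2+\Gamma}\}+o(1)}
\end{equation}
and, with a universal constant $A$,
\begin{equation}\label{eq:mom}
(1-o(1))\frac{K^p}{(2L)^{p/2}}\le R_n(\GG_2(p,K))\le(A+o(1))\frac{K^p}{(2L)^{p/2}}.
\end{equation}
\end{theorem}

For a ball of fixed radius the exponent changes gradually with $d$, and one formula covers all dimensions.

\begin{theorem}\label{thm:ball}
For $n\ge d\ge1$, let $k$ be the least positive integer with $\binom{d+k}{k}\sqrt{k!}\ge\sqrt{nd}$. For every $\rho>0$ there is a constant $A_\rho$ such that
\[
A_\rho^{-k}\sqrt{\frac d{n\,k!}}\le R_n(B(\rho))\le A_\rho^{k}\sqrt{\frac d{n\,k!}}.
\]
In particular, $R_n(B(\rho))=n^{-a/(2a-1)+o(1)}$ if $d=(\log n)^{a+o(1)}$ with $a\ge1$. If $n^\alpha\le d\le n$ for a fixed $\alpha>0$, then $R_n(B(\rho))$ is of exact order $\sqrt{d/n}$.
\end{theorem}

Here $k$ separates the moments of $G$ that can be estimated as free parameters from those for which only the convexity of the class helps. The factor $A_\rho^k$ is always $n^{o(1)}$.

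We add two facts about estimators. The set $\Theta$ need not be known. However, the unconstrained nonparametric maximum likelihood estimator, which is optimal for sub-Gaussian mixing measures in fixed dimension \cite{HM,WL}, fails in high dimension.

\begin{proposition}\label{prop:est}
(a) There is an estimator, not depending on $\Theta$, whose risk is at most $A(\log n)(d/n)^{\EE(C(\Theta)/L)}$ for every compact $\Theta$, every $G$ on $\Theta$ and all $n\ge3d$.

(b) Let $G=\delta_0$ and $\log n\le(\frac12-\delta)d$ for a fixed $\delta>0$. If $\hat G$ maximizes the likelihood over all probability measures on $\R^d$, then $h^2(f_{\hat G},\phi)\to2$ in probability as $d\to\infty$.
\end{proposition}

We leave some questions open. When $d$ is proportional to $\log n$, Theorem \ref{thm:cap} locates the threshold, but we do not find the exact exponent of the risk for $\GG_1(\Gamma)$ or for growing balls. We do not identify the subpolynomial factors in \eqref{eq:sg}, and we make no claim of computational efficiency.

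\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Hellinger distance.}
The function $h^2$ is jointly convex, and $h^2\le\KL\le\chi^2$ and $h^2(f,g)\le\|f-g\|_1\le2h(f,g)$. Since $f_G\ge G(B)f_{G(\cdot|B)}$,
\begin{equation}\label{trunc}
h^2(f_G,f_{G(\cdot|B)})\le2-2\sqrt{G(B)}\le2G(B^c).
\end{equation}
Birg\'e's selection theorem \cite{Birge} states the following. Given countably many densities $g$ with weights $\Delta(g)\ge1$ such that $\sum_ge^{-\Delta(g)}\le1$, there is an estimator satisfying, for every true density $f$,
\begin{equation}\label{birge}
\E h^2(\hat f,f)\le A\inf_g\{h^2(f,g)+\Delta(g)/n\}.
\end{equation}
For $\lambda\in[0,1]$, $y\ge-1$ and independent centred variables $Y_j$,
\begin{equation}\label{vbe}
(\sqrt{1+y}-1)^2\le|y|^{1+\lambda},\qquad \E\Big|\sum_jY_j\Big|^{1+\lambda}\le2\sum_j\E|Y_j|^{1+\lambda}.
\end{equation}
The first inequality holds because its left side is at most $\min\{|y|,y^2\}$. The second is due to von Bahr and Esseen \cite{vBE}.

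\paragraph{Information.}
The facts in this paragraph can be found in \cite{PW}. We have
\begin{equation}\label{capball}
C(B(\rho))\le\tfrac d2\log(1+\rho^2/d)\le\rho^2/2.
\end{equation}
For compact $\Theta$ the capacity is attained by some $G^*$, and $\KL(\phi_u\|f_{G^*})=C(\Theta)$ for $G^*$-almost every $u$.

Let $U\sim G^*$, $X\sim\phi_U$ and $\imath:=\log(\phi_U(X)/f_{G^*}(X))$. Feinstein's lemma gives, for every integer $M\ge1$ and real $\tau$, points $u_1,\dots,u_M\in\Theta$ and disjoint sets $\mathcal D_1,\dots,\mathcal D_M$ with
\begin{equation}\label{feinstein}
\int_{\mathcal D_i}\phi_{u_i}\ge1-\delta\quad\text{for all }i,\qquad\delta:=\PP(\imath\le\tau)+Me^{-\tau}.
\end{equation}
We call such points and sets a code of size $M$ and error $\delta$.

If the sample is drawn from a random density $f$, the mutual information $I$ between $f$ and the sample is at most $n\E\,\KL(f\|g)$ for every fixed density $g$. For a finite set $\mathcal N$ of densities, the Yang--Barron bound \cite{YB} is
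\begin{equation}\label{yb}
I\le\log|\mathcal N|+n\E\min_{g\in\mathcal N}\KL(f\|g).
\end{equation}

\paragraph{Hermite expansions.}
Let $W=\sum_kW_k$ be the expansion of $W\in L^2(\phi)$ by Hermite degree. Gaussian hypercontractivity \cite{Janson} states that $\|W\|_q^2\le\sum_k(q-1)^k\|W_k\|_2^2$ for $q\ge2$. It yields the following version of the moment comparison of Bandeira, Niles-Weed and Rigollet \cite{BNR}.

\begin{lemma}\label{lem:moments}
Let $G,G'$ be supported on $B(\rho)$, and let $\Delta_k$ be the Frobenius norm of $\int u^{\otimes k}d(G-G')$. For every $l\ge1$,
\[
\frac{e^{-\rho^2/2}\Delta_l^2}{4\cdot3^l\,l!}\le h^2(f_G,f_{G'})\le\chi^2(f_G\|f_{G'})\le e^{3\rho^2/2}\sum_{k\ge1}\frac{3^k\Delta_k^2}{k!}.
\]
\end{lemma}

\begin{proof}
Take norms with respect to $\phi$. For $W=(f_G-f_{G'})/\phi$, the Hermite generating function gives $\|W_k\|_2^2=\Delta_k^2/k!$. If $\mu$ is the mean of $G'$, Jensen's inequality gives $f_{G'}(x)/\phi(x)\ge e^{\ip\mu x-\rho^2/2}$. Hence $\chi^2\le\|W\|_4^2\|\phi/f_{G'}\|_2\le e^{3\rho^2/2}\|W\|_4^2$, which proves the upper bound. Both $f_G/\phi$ and $f_{G'}/\phi$ have $L^2$ norm at most $e^{\rho^2/2}$. Two applications of Cauchy--Schwarz therefore give
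\[
\|W_l\|_2^4=\Big(\int W_l(f_G-f_{G'})\Big)^2\le2h^2\int W_l^2(f_G+f_{G'})\le4e^{\rho^2/2}3^l\,h^2\|W_l\|_2^2.\qedhere
\]
\end{proof}

Applying the lemma and the two-point method to $\delta_0$ and $(1-w)\delta_0+w\delta_u$, with $\|u\|$ fixed and $w$ a small multiple of $n^{-1/2}$, we obtain in every dimension
\begin{equation}\label{twopoint}
R_n(B(\rho))\ge c_\rho/n,\qquad R_n(\GG_1(\Gamma))\ge c_\Gamma/n.
\end{equation}

\paragraph{Spherical harmonics.}
See \cite{DX} for the following facts. Let $d\ge3$, let $\sigma$ be the uniform law on $S^{d-1}$, and let $T$ be one coordinate of a point drawn from $\sigma$. The density of $T$ is proportional to $(1-t^2)^{(d-3)/2}$. The even moments of $\sqrt d\,T$ are at most those of a standard normal variable, so
\begin{equation}\label{sphere}
\E e^{aT}\le e^{a^2/(2d)},\qquad\E e^{dT^2/4}\le\sqrt2.
\end{equation}
Let $P_k$ be the Gegenbauer polynomials with $P_k(1)=1$. Let $D_k$ be the dimension of the spherical harmonics of degree $k$, so that $D_k\ge\binom{d+k-2}k$. Then
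\begin{equation}\label{addition}
\int P_k(\ip\theta\xi)P_l(\ip{\theta'}\xi)\,d\sigma(\xi)=\one\{k=l\}\,P_k(\ip\theta{\theta'})/D_k.
\end{equation}
Laplace's formula is $P_k(t)=\E(t+\mathrm i\sqrt{1-t^2}\,S)^k$, where $S$ is one coordinate of a uniform point of $S^{d-2}$. It shows that
\begin{equation}\label{laplace}
|P_k(t)|\le\min\{1,\ t^2+1/(d-1)\}\qquad(k\ge2),
\end{equation}
and that the leading coefficient of $P_k$ is $\E(1+S)^k\le2^k$. The kernel $\ip\theta{\theta'}^k$ is positive definite, so $t^k$ is a nonnegative combination of $P_0,\dots,P_k$. Hence every finite signed measure $\nu$ on the sphere satisfies
\begin{equation}\label{schoenberg}
\Big\|\int\theta^{\otimes k}d\nu\Big\|^2\ge2^{-k}\iint P_k(\ip\theta{\theta'})\,d\nu\,d\nu.
\end{equation}
Finally, a spherical harmonic $Y$ of degree $k$ satisfies
\begin{equation}\label{hyper}
\|Y\|_{L^q(\sigma)}\le(q-1)^{k/2}\|Y\|_{L^2(\sigma)}\qquad(q\ge2).
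\end{equation}
This follows by applying Gaussian hypercontractivity to the homogeneous extension of $Y$ and using polar coordinates.

\subsection{Proof of Theorem \ref{thm:cap}}

We begin with the bounds on the information density.

\begin{lemma}\label{lem:info}
Let $\Theta$ be compact with capacity $C$, and let $G$ be a probability measure on $\Theta$. Then
\begin{align}
\int\phi_u^{1+\lambda}f_G^{-\lambda}&\le\exp\{\lambda(1+\lambda)\KL(\phi_u\|f_G)\}&&(u\in\R^d,\ \lambda\ge-1),\label{info1}\\
\iint\phi_u^{1+\lambda}f_G^{-\lambda}\,dx\,dG(u)&\le\frac{e^{\lambda(1+\lambda)C}}{1-\lambda}&&(0\le\lambda<1).\label{info2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z\sim\phi$. Chen's theorem \cite[Theorem 1]{Chen} applies to any convex $F$ with $\E e^{sF(Z)}<\infty$ for all $s>0$. It states that $\Phi(s):=s^{-1}\log\E e^{sF(Z)}$, with $\Phi(0):=\E F(Z)$, is convex on $\R$. We apply it to the convex Lipschitz function
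\[
F(z):=\log\frac{f_G(u+z)}{\phi(z)}=\log\int e^{\ip z{v-u}-\|v-u\|^2/2}\,dG(v).
\]
Here $\Phi(1)=0$ and $\Phi(0)=-D$, where $D:=\KL(\phi_u\|f_G)$. By convexity, $\Phi(s)\le-(1-s)D$ on $[0,1]$, and the reverse inequality holds for $s\le0$. In both cases $s\Phi(s)\le-s(1-s)D$. Taking $s=-\lambda$ gives \eqref{info1}.

For a general $G$, only the average of $\KL(\phi_u\|f_G)$ is bounded by $C$, so \eqref{info2} needs a further step. Fix $\delta>0$ and put $\Theta_0:=\Theta$. As long as $w_j:=G(\Theta_j)$ is positive, let $G_j:=G(\cdot|\Theta_j)$ and
\[
\Theta_{j+1}:=\{u\in\Theta_j:\KL(\phi_u\|f_{G_j})>C+\delta\}.
\]
Since $\int\KL(\phi_u\|f_{G_j})\,dG_j\le C$, Markov's inequality gives $w_{j+1}\le w_jC/(C+\delta)$. The sets $\Theta_j\setminus\Theta_{j+1}$ therefore carry all the mass of $G$. On the $j$th of them we use $f_G\ge w_jf_{G_j}$ and apply \eqref{info1} to $G_j$. The left side of \eqref{info2} is then at most
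\[
e^{\lambda(1+\lambda)(C+\delta)}\sum_j(w_j-w_{j+1})w_j^{-\lambda}\le e^{\lambda(1+\lambda)(C+\delta)}\int_0^1w^{-\lambda}\,dw.
\]
Now let $\delta\downarrow0$.
\end{proof}

The next lemma is the sampling argument of \cite{Wyner,HV,Hayashi} in Hellinger form. The weight $a$ will be needed for Theorem \ref{thm:tails}.

\begin{lemma}\label{lem:sample}
Let $G$ have compact support, let $a>0$ be continuous and put $\bar a:=\int a\,dG$. For every integer $m\ge1$ and $\lambda\in[0,1]$, there is a probability measure $G'$ on at most $m$ points of the support of $G$ such that
\[
h^2(f_G,f_{G'})\le16\Big(\frac{\bar a}m\Big)^\lambda\iint a(u)^{-\lambda}\phi_u^{1+\lambda}f_G^{-\lambda}\,dx\,dG(u).
\]
If $a\equiv1$, then $G'$ can be taken to be the empirical measure of $m$ points.
\end{lemma}

\begin{proof}
Draw $U_1,\dots,U_m$ independently from $a\,dG/\bar a$. For each $x$, the variables $W_j(x):=\bar a\,\phi_{U_j}(x)/(a(U_j)f_G(x))$ are nonnegative with mean one. Hence $\E|W_j-1|^{1+\lambda}\le2\E W_j^{1+\lambda}$. For $g:=f_G\sum_jW_j/m$, \eqref{vbe} gives
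\[
\E\int(\sqrt g-\sqrt{f_G})^2\le4m^{-\lambda}\int f_G\,\E W_1^{1+\lambda},
\]
which is a quarter of the claimed bound. Choose a realization that does no worse than the mean. Normalizing $g$ to have integral one moves $\sqrt g$ to the nearest unit vector of $L^2$, so it at most doubles the distance to $\sqrt{f_G}$.
\end{proof}

\begin{lemma}\label{lem:sieve}
A compact set $\Theta$ with capacity $C$ can be covered by at most $e^{C+2}$ balls of radius $\rho_0:=4\sqrt{C+3}$. Moreover, let $n\ge3d$, and suppose that every $f_G$ with $G\in\GG$ is within Hellinger distance $\epsilon$ of a mixture with at most $m$ atoms, all in $\Theta$. Then
\[
R_n(\GG)\le A\{\epsilon^2+m(L+C)e^{-L}\}.
\]
\end{lemma}

\begin{proof}
Suppose that $\Theta$ contained $M=\lceil e^{C+2}\rceil\le e^{C+3}$ points at mutual distances greater than $\rho_0$. Nearest neighbour decoding of these points would err with probability at most $Me^{-\rho_0^2/8}\le1/M$. Fano's inequality would give $C\ge(1-1/M)\log M-\log2>C$, a contradiction. A maximal separated set thus provides the cover.

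It follows that $\Theta$ has an $e^{-L/2}$-net of size at most $e^{C+2}(1+2\rho_0e^{L/2})^d$. The simplex of weights has an $e^{-L}$-net in $\ell_1$ of size at most $(3e^L)^m$. Since $h^2(\phi_u,\phi_v)\le\|u-v\|^2/4$, rounding the atoms and weights moves a mixture by at most $2e^{-L/2}$ in Hellinger distance. There are at most $e^{Amd(L+C)}$ rounded mixtures, and \eqref{birge} completes the proof.
\end{proof}

\paragraph{Upper bound.}
Combine \eqref{info2}, Lemma \ref{lem:sample} with $a\equiv1$, and Lemma \ref{lem:sieve}. For $n\ge3d$, $C\le L$, $m\ge1$ and $0\le\lambda<1$, they give
\begin{equation}\label{master}
R_n(\Theta)\le A\Big\{\frac{m^{-\lambda}e^{\lambda(1+\lambda)C}}{1-\lambda}+mLe^{-L}\Big\}.
\end{equation}
Let $t\ge1$ and $L\ge C+2t\sqrt C$. Choose $\lambda=1/(2\sqrt C)$ and $m=\lceil e^{C+t\sqrt C}\rceil$. The first term in braces is at most $2e^{1/4-t/2}$. The second is at most $2(C+2t\sqrt C)e^{-t\sqrt C}\le Ae^{-t/2}$. Taking $t$ large in terms of $\epsilon$ proves the upper bound.

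\paragraph{Lower bound.}
Let $0<t\le C/2$ and $s=t/(2C)$. Apply \eqref{info1} to $G^*$ with $\lambda=-s$ to get
\[
\PP(\imath\le C-t)\le e^{s(C-t)-s(1-s)C}=e^{-t^2/(4C)}.
\]
By \eqref{feinstein} with $\tau=C-t$, there is a code of size $M$ and error $\delta$, where
\begin{equation}\label{code}
M=\lceil e^{C-2t}\rceil,\qquad\delta\le e^{-t^2/(4C)}+2e^{-t}\le3e^{-t^2/(4C)}.
\end{equation}

Suppose that $\log n\le C-4t$, and put $m=\lceil ne^t\rceil$. Then $n/m\le e^{-t}$ and $m/M\le2e^{-t}$. Draw $J_1,\dots,J_m$ independently and uniformly from $\{1,\dots,M\}$, and let the true density be $f=m^{-1}\sum_i\phi_{u_{J_i}}$. Generate each observation by first choosing a label $i\le m$ uniformly. Let $\mathcal D$ be the union of the sets $\mathcal D_{J_i}$ over the labels $i$ that were never chosen.

We have $\int_{\mathcal D^c}f\le n/m+\delta$. Given the labels and the data, the unused $J_i$ are still uniform, so $\E\int_{\mathcal D}\hat f\le m/M$ for every estimator. Cauchy--Schwarz on $\mathcal D$ and on $\mathcal D^c$ gives
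\[
\E\int\sqrt{f\hat f}\le\sqrt{m/M}+\sqrt{n/m+\delta}\le(\sqrt2+2)e^{-t^2/(8C)}.
\]
Thus $R_n(\Theta)\ge2-7e^{-t^2/(8C)}$ whenever $\log n\le C-4t$. This exceeds $\epsilon$ if $t$ is a large enough multiple of $\sqrt C$, and the theorem is proved.\qed

\subsection{Proof of Theorem \ref{thm:rate}}

Differentiation shows that
\begin{equation}\label{legendre}
\EE(r)=\max_{0\le\lambda\le1}\Big\{\frac\lambda{1+\lambda}-\lambda r\Big\}.
\end{equation}
For $0<r<1$ the maximizer is $\lambda=\min\{1,r^{-1/2}-1\}$.

\paragraph{Part (a).}
The bound is trivial if $C>L$. Otherwise take $m=\lceil e^{L/(1+\lambda)+\lambda C}\rceil$ in \eqref{master}. For $0\le\lambda\le1-1/L$ this gives $R_n(\Theta)\le AL\exp\{\lambda C-\lambda L/(1+\lambda)\}$. The function maximized in \eqref{legendre} is $1$-Lipschitz when $r\le1$, so the restriction on $\lambda$ costs at most a factor $e$.

\paragraph{Part (b).}
For the upper bound we may assume that $n\ge3d$ and $C\le\log n$, so that $\rho_0^2\le64\log n$. Partition $\Theta$ into at most $e^{C+2}$ cells, each contained in a ball of radius $\rho_0$. By Carath\'eodory's theorem, the conditional law of $G$ on a cell shares its moments up to order $k$ with a law on at most $\binom{d+k}d$ points of $\Theta$ in that ball. By Lemma \ref{lem:moments}, after translation, the two mixtures have squared Hellinger distance at most
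\[
4e^{3\rho_0^2/2}\sum_{j>k}\frac{(3\rho_0^2)^j}{j!}\le4e^{(3/2+3e)\rho_0^2-k}\le\frac4n.
\]
By convexity the same bound holds when the cells are recombined. Lemma \ref{lem:sieve} now gives the upper bound. This argument did not use $C\ge1$.

For the lower bound we need a code of size $M\ge\max\{2,e^{C-8\sqrt C}\}$ and error at most $1/4$. If $C>64$, take $t=4\sqrt C$ in \eqref{code}. If $1\le C\le64$, then $\Theta$ has diameter at least $\sqrt2$ by \eqref{capball}. Two points at that distance are decoded with error at most $\PP(N(0,1)>2^{-1/2})<1/4$.

Integrating against $\sum_i\mathrm{sign}(a_i)\one_{\mathcal D_i}$ shows that $\|\sum_ia_i\phi_{u_i}\|_1\ge\frac12\sum_i|a_i|$ for all real $a_i$. If $f$ is a mixture of the $\phi_{u_i}$, then projecting $\hat f$ in $L^1$ onto such mixtures estimates the weights with $\ell_1$ error at most $8h(\hat f,f)$. Even when the labels are observed, the minimax $\ell_1$ risk for a law on $M\ge2$ points is at least $c\min\{1,\sqrt{M/n}\}$ (see \cite{HJW}). This proves the lower bound.

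The last assertion of (b) follows because $\log\binom{d+k}d\le d\log(e+ek/d)\ll\log n$ when $d\ll\log n$.

\paragraph{Part (c).}
We use priors of the following form. The directions $\bt=(\theta_1,\dots,\theta_m)$ are independent with law $\sigma$, and the sample is drawn from
\begin{equation}\label{prior}
f_\bt:=(1-w)\phi+q\sum_{j=1}^m\phi_{\rho\theta_j},\qquad q:=w/m.
\end{equation}
Let $I$ be the mutual information between $\bt$ and the sample. Let $\bt'$ be a conditionally independent draw from the posterior. By the triangle inequality, every estimator satisfies
\begin{equation}\label{replica}
\E h^2(\hat f,f_\bt)\ge\tfrac14\E h^2(f_\bt,f_{\bt'}).
\end{equation}

\begin{lemma}\label{lem:dv}
For every bounded measurable $\kappa$ on $[-1,1]$ and every $b>0$,
\begin{equation}\label{dv}
\E\sum_{i,j}\kappa(\ip{\theta_i}{\theta'_j})\le\frac{I+m^2\log\E e^{b\kappa(T)}}b.
\end{equation}
Now let $\kappa$ be a (possibly infinite) convex combination of the $P_k$ with $k\ge2$. Let $s\ge1$ and $b=d/(4s+4)$, and suppose that
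\begin{equation}\label{dvcond}
I\le mb/4,\qquad mb\,\|\kappa(T)\|_{2+2/s}^2\le1/4.
\end{equation}
Then $\nu:=\sum_j(\delta_{\theta_j}-\delta_{\theta'_j})$ satisfies $\E\iint\kappa(\ip\xi{\xi'})\,d\nu(\xi)\,d\nu(\xi')\ge m$.
\end{lemma}

\begin{proof}
The Donsker--Varadhan inequality for the pair $(\theta_i,\bt')$ gives
\[
b\,\E\sum_j\kappa(\ip{\theta_i}{\theta_j'})\le I(\theta_i;\bt')+m\log\E e^{b\kappa(T)}.
\]
By independence and data processing, $\sum_iI(\theta_i;\bt')\le I(\bt;\bt')\le I$. Summing over $i$ proves \eqref{dv}.

For the second assertion, note that $\E\kappa(T)=0$ and $\kappa(1)=1$. By \eqref{sphere} and \eqref{laplace}, $\E e^{d|\kappa(T)|/4}\le\sqrt2e^{3/8}<4$. H\"older's inequality with exponents $1+1/s$ and $s+1$ then gives
\[
\log\E e^{b\kappa(T)}\le\tfrac12b^2\,\E\big[\kappa(T)^2e^{b|\kappa(T)|}\big]\le b^2\|\kappa(T)\|^2_{2+2/s}.
\]
Under \eqref{dvcond}, the right side of \eqref{dv} is therefore at most $m/2$. The terms of $\iint\kappa\,d\nu\,d\nu$ that involve only $\bt$ have total mean $m$, and likewise for $\bt'$. The mean of the whole is thus at least $2m-2(m/2)$.
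\end{proof}

The next lemma shows that a square root is nearly additive over small independent perturbations, even unbounded ones.

\begin{lemma}\label{lem:root}
Let $Y_1,\dots,Y_m$ be i.i.d.\ and centred, with $Y_j\ge-1/m$. Put $s_j:=\sqrt{1+Y_j}-1$ and suppose that $v:=m\E s_1^2\le1$. Then
\[
\E\Big(\sqrt{1+\textstyle\sum_jY_j}-1-\sum_js_j\Big)^2\le A(v^2+e^{-m/4}).
\]
\end{lemma}

\begin{proof}
Let $S:=\sum_js_j$ and $V:=\sum_{i\ne j}s_is_j$, and write $\varepsilon$ for the quantity being squared. Since $Y_j=2s_j+s_j^2$, we have $1+\sum_jY_j=(1+S)^2-V$ and $\E s_j=-v/(2m)$. Expanding $V^2$ gives $\E V^2\le2v^2+v^3+v^4/16\le4v^2$.

If $S\ge-1/2$, then $|\varepsilon|\le|V|/(1+S)\le2|V|$. If $S<-1/2$, then $|1+S|\le|S|$, so $|\varepsilon|\le2|S|+|V|^{1/2}$ and $\varepsilon^2\le12S^2+V^2$. It remains to bound $\E[S^2;S<-1/2]$.

Let $a:=\min\{m,v^{-1/2}\}\ge1$. Since $s_j\ge-1/m$ and $e^y\le1+y+y^2$ for $y\le1$, we have $\E e^{-aS}\le e^{av/2+a^2v}\le e^{3/2}$. On $\{S<-1/2\}$ we have $S^2\le8e^{a|S|/2}\le8e^{-a/4}e^{-aS}$. Finally, $e^{-a/4}\le e^{-m/4}+Av^2$.
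\end{proof}

Let $\mathcal H(\rho,w)$ be the class of mixing measures with mass $1-w$ at the origin and mass $w$ on the sphere of radius $\rho$.

\begin{proposition}\label{prop:lower}
Let $\log n\ll d\ll n$ and $\rho^2=2rL$, with $r$ fixed.
\begin{enumerate}
\item[(i)] Suppose that $0<r<1$, $w\le1/2$ and $w=e^{-(\omega+o(1))L}$, where $0\le\omega<1-\EE(r)$. Then $R_n(\mathcal H(\rho,w))\ge e^{-(\omega+\EE(r)+o(1))L}$.
\item[(ii)] If $r>1$ and $0<w\le1$, then $R_n(\mathcal H(\rho,w))\ge2-2\sqrt{1-w}-O(e^{-c_rL})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $L\to\infty$ and $d/L\to\infty$. Constants may depend on $r$, and we take $n$ large.

\emph{(i) The prior.} Let $\lambda$ be the maximizer in \eqref{legendre}. Define $q_0$ by $q_0^{1+\lambda}e^{\lambda(1+\lambda)\rho^2/2}=e^{-L}/L$, and use \eqref{prior} with $m=\lceil w/q_0\rceil$. Then
\begin{equation}\label{qm}
q_0/2\le q\le q_0=e^{-(1-\EE(r)+o(1))L},\qquad m=e^{(1-\EE(r)-\omega+o(1))L}.
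\end{equation}
Write $\ell_\theta(x):=e^{\rho\ip\theta x-\rho^2/2}$ and $\bar\ell:=\int\ell_\theta\,d\sigma(\theta)$. Put
\[
\beta:=1-w+w\bar\ell\ge\tfrac12,\qquad\bar f:=\beta\phi,\qquad Y_\theta:=q(\ell_\theta-\bar\ell)/\beta.
\]
The density $\bar f$ is radial, and $f_\bt=\bar f\,(1+\sum_jY_{\theta_j})$. For each $x$, the variable $Y_\theta(x)$ is centred under $\sigma$, is at least $-1/m$, and satisfies
\begin{equation}\label{Ymoment}
\int|Y_\theta|^{1+\lambda}d\sigma\le2(q/\beta)^{1+\lambda}\int\ell_\theta^{1+\lambda}d\sigma.
\end{equation}
We have $(1+y)\log(1+y)-y\le A|y|^{1+\lambda}$ for $y\ge-1$, and $\int\ell_\theta^{1+\lambda}\phi=e^{\lambda(1+\lambda)\rho^2/2}$. So \eqref{vbe} and \eqref{Ymoment} give
\begin{equation}\label{Ibound}
I\le n\E\,\KL(f_\bt\|\bar f)\le Anm\,q^{1+\lambda}e^{\lambda(1+\lambda)\rho^2/2}\le Amd/L.
\end{equation}

\emph{The contribution of one atom.} Let $\mathcal S:=\{x:d-2\sqrt d\le\|x\|^2\le d\}$. The estimates in this step are uniform in $x\in\mathcal S$. By \eqref{sphere}, $\int\ell_\theta(x)^a\,d\sigma\le e^{a(a-1)\rho^2/2}$ for $a\ge1$. In particular $\bar\ell\le1$ and $\beta\le1$ on $\mathcal S$. Define $g_x(\theta):=\sqrt{1+Y_\theta(x)}-1$. Taking norms with respect to $\sigma$, we get from \eqref{vbe} and \eqref{Ymoment} that
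\begin{equation}\label{gupper}
\|g_x\|_2^2\le8e^{-L}/L\le e^{-L}.
\end{equation}

Consider the cap $\mathcal A_x:=\{\theta:\ip\theta x\ge(1+\lambda)\rho\}$. Since $\rho\to\infty$ and $\rho^2/d\to0$, the formula for the density of $T$ gives $\sigma(\mathcal A_x)=e^{-((1+\lambda)^2r+o(1))L}$. On this cap,
\[
Y_\theta(x)\ge q\big(e^{(\lambda+1/2)\rho^2}-1\big)=e^{(\zeta+o(1))L},\qquad\zeta:=(1+\lambda)r-\frac1{1+\lambda}\le0.
\]
Either $\lambda=1$ or $(1+\lambda)^2r=1$, and in both cases $2\zeta-(1+\lambda)^2r=-1$. Since $\sqrt{1+y}-1\ge\min\{y,1\}/3$ for $y\ge0$, we obtain
\[
\|g_x\one_{\mathcal A_x}\|_2^2\ge e^{-(1+o(1))L}.
\]

Let $k_0:=\lceil rL/4\rceil$, and let $\Pi$ be the projection onto spherical harmonics of degree less than $k_0$. By \eqref{hyper} and Cauchy--Schwarz, $\|\Pi g_x\|_4\le3^{k_0/2}\|g_x\|_2$. Hence
\[
\|(\Pi g_x)\one_{\mathcal A_x}\|_2\le3^{k_0/2}\sigma(\mathcal A_x)^{1/4}e^{-L/2}\le e^{-L/2-rL/10}.
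\]
Combining the last two displays gives
\begin{equation}\label{glower}
\|g_x-\Pi g_x\|_2^2\ge e^{-(1+o(1))L}.
\end{equation}

\emph{The sum over the atoms.} Define $\Psi_\theta\in L^2(\R^d)$ by $\Psi_\theta(x):=\one_{\mathcal S}(x)\bar f(x)^{1/2}g_x(\theta)$. Let $Q$ be the orthogonal projection in $L^2(\R^d)$ that removes the harmonics of degree less than $k_0$ on each sphere about the origin. Since $g_x(\theta)$ depends only on $\|x\|$ and $\ip\theta x$, applying $Q$ in $x$ has the same effect as replacing $g_x$ by $g_x-\Pi g_x$. By \eqref{addition},
\[
\ip{Q\Psi_\theta}{Q\Psi_{\theta'}}=\tau^2\kappa(\ip\theta{\theta'}),\qquad\tau^2:=\int_{\mathcal S}\bar f(x)\,\|g_x-\Pi g_x\|_2^2\,dx,
\]
where $\kappa$ is a convex combination of the $P_k$ with $k\ge k_0$. As $\int_{\mathcal S}\bar f\ge\frac12\int_{\mathcal S}\phi\ge c$, \eqref{glower} gives $\tau^2\ge e^{-(1+o(1))L}$.

We apply Lemma \ref{lem:dv} with $s=1$. The first condition in \eqref{dvcond} follows from \eqref{Ibound}. For the second, $|\kappa|\le1$ gives
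\[
\|\kappa(T)\|_4^2\le\|\kappa(T)\|_2\le\binom{d+k_0-2}{k_0}^{-1/2}\le(k_0/d)^{k_0/2}.
\]
Also $md(k_0/d)^{k_0/2}=mk_0(k_0/d)^{k_0/2-1}\to0$, because $\log m=O(k_0)$ and $k_0/d\to0$. The lemma yields
\begin{equation}\label{sumlower}
\E\Big\|\sum_jQ\Psi_{\theta_j}-\sum_jQ\Psi_{\theta'_j}\Big\|^2\ge m\tau^2.
\end{equation}
On the other hand, Lemma \ref{lem:root} and \eqref{gupper}, applied for each $x\in\mathcal S$, show that
\[
\E\Big\|\big(\sqrt{f_\bt}-\bar f^{1/2}\big)\one_{\mathcal S}-\sum_j\Psi_{\theta_j}\Big\|^2\le A(m^2e^{-2L}+e^{-m/4}).
\]
The same holds for $\bt'$. Since $Q$ is a contraction, \eqref{sumlower} and the triangle inequality give
\[
\big(\E h^2(f_\bt,f_{\bt'})\big)^{1/2}\ge\tau\sqrt m-A(me^{-L}+e^{-m/8}).
\]
By \eqref{qm}, $\tau\sqrt m\ge e^{-(\omega+\EE(r)+o(1))L/2}$ and $me^{-L}=e^{-(\omega+\EE(r)+o(1))L}$. The subtracted terms are negligible because $0<\omega+\EE(r)<1$. Now (i) follows from \eqref{replica}.

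\emph{(ii)} Fix $\delta>0$ with $r(1-4\delta)>1+\delta$, and use \eqref{prior} with $m=\lceil e^{(1+\delta)L}\rceil$. Define
\[
v_\theta(x):=\phi_{\rho\theta}(x)^{1/2}\,\one\{\ip\theta x\ge(1-\delta)\rho\}\le\phi(x)^{1/2}e^{\rho\ip\theta x-\rho^2(3/4-\delta/2)}.
\]
With $t=\ip\theta{\theta'}$, it follows that
\[
\ip{v_\theta}{v_{\theta'}}\le\min\{1,e^{-\rho^2(1/2-t-\delta)}\}\le e^{-r(1-4\delta)L}+\one\{t>\delta\}.
\]
Let $V_\bt:=\sqrt q\sum_jv_{\theta_j}$. We apply \eqref{dv} with $\kappa(t)=\one\{t>\delta\}$ and $b=d\delta^2/4$. Here $\log\E e^{b\kappa(T)}\le e^{-b}$ by \eqref{sphere}, and $I\le n\E\,\KL(f_\bt\|\phi)\le n\rho^2/2=rLde^L$. Since $q\le1/m$,
\[
\E\ip{V_\bt}{V_{\bt'}}\le me^{-r(1-4\delta)L}+\frac{4rLe^L}{\delta^2m}+\frac{me^{-b}}b=O(e^{-cL}).
\]
The left side is the mean squared norm of the posterior mean of $V_\bt$. Therefore $\E\ip{V_\bt}{\hat f^{1/2}}=O(e^{-cL})$ for every estimator.

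Finally, $f_\bt=g+q\sum_jv_{\theta_j}^2$, where $g\ge0$ and $\int g\le1-w+e^{-\delta^2\rho^2/2}$. Thus $\sqrt{f_\bt}\le\sqrt g+V_\bt$, and
\[
\E\int(f_\bt\hat f)^{1/2}\le\sqrt{1-w}+O(e^{-cL}).\qedhere
\]
\end{proof}

We can now finish part (c). For $r>1$, take $w=1$ in (ii). For $r<1$, take $w=1/2$ in (i) to get $R_n(\Theta)\ge e^{-(\EE(r)+o(1))L}$. By \eqref{capball} we have $C\le rL$, so part (a) gives the matching upper bound. Since $\EE$ is strictly decreasing on $[0,1]$, part (a) and the lower bound also force $C/L\to r$.\qed

\subsection{Proof of Theorem \ref{thm:tails}}

\paragraph{Sub-Gaussian tails.}
Constants here may depend on $\Gamma$ and on the parameter $\lambda$ below. Suppose first that $d\ll\log n$. By \eqref{trunc}, conditioning $G$ on $B(\sqrt{\Gamma\log n})$ changes $f_G$ by at most $2\Gamma/n$ in $h^2$. By \eqref{capball}, this ball has capacity $o(\log n)$. The proof of Theorem \ref{thm:rate}(b) therefore approximates $f_G$ to within $A/n$ by a mixture with $n^{o(1)}$ atoms in the ball. Lemma \ref{lem:sieve} and \eqref{twopoint} give $R_n(\GG_1(\Gamma))=n^{-1+o(1)}$.

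Now let $\log n\ll d\ll n$, and fix $0<\lambda<\min\{1,2/\Gamma\}$. At a cost of $2\Gamma e^{-L}$ in $h^2$, we replace $G$ by its conditional law on $B(\sqrt{\Gamma L})$. For large $n$ this at most doubles the tail bound. Let $\mu$ be the mean of $G$. By Jensen's inequality,
\[
f_G\ge\phi_\mu\exp\Big\{-\frac12\int\|u-\mu\|^2dG\Big\}\ge c\,\phi_\mu,\qquad\text{and}\qquad\|\mu\|\le A.
\]
Take $a(u)=e^{\lambda\|u\|^2/2}$ in Lemma \ref{lem:sample}. Then
\[
a(u)^{-\lambda}\int\phi_u^{1+\lambda}f_G^{-\lambda}\le Ae^{-\lambda^2\|u\|^2/2+\lambda(1+\lambda)\|u-\mu\|^2/2}\le Ae^{\lambda\|u\|^2/2+A\|u\|}.
\]
Since $\lambda/2<1/\Gamma$, this function and $a$ both have $G$-integrals bounded by a constant. So $m$ atoms give an error of at most $Am^{-\lambda}$. Lemma \ref{lem:sieve} with $m=\lceil e^{L/(1+\lambda)}\rceil$ yields $R_n(\GG_1(\Gamma))\le ALe^{-\lambda L/(1+\lambda)}$. Letting $\lambda\uparrow\min\{1,2/\Gamma\}$ proves the upper bound in \eqref{eq:sg}.

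For the lower bound, let $\rho^2=2rL$ and $w=\Gamma e^{-\rho^2/\Gamma}$. For large $n$ we have $w\le1/2$ and $\mathcal H(\rho,w)\subset\GG_1(\Gamma)$. Proposition \ref{prop:lower}(i) gives the exponent $2r/\Gamma+\EE(r)$, provided that this is less than one. If $\Gamma\le2$, let $r\downarrow0$ to obtain $1/2$. If $\Gamma>2$, take $\sqrt r=\Gamma/(\Gamma+2)$ to obtain $2/(\Gamma+2)$.

\paragraph{Bounded moments.}
Let $\rho^2=2rL$ and $w=(K/\rho)^p$. If $r>1$, we use $\mathcal H(\rho,w)\subset\GG_2(p,K)$. Proposition \ref{prop:lower}(ii) gives $R_n(\GG_2(p,K))\ge w-O(e^{-c_rL})=(1-o(1))w$.

If $r<1$, conditioning on $B(\rho)$ costs at most $2w$ in $h^2$, by Markov's inequality and \eqref{trunc}. Choose $m$ and $\lambda$ for this ball as in the proof of Theorem \ref{thm:rate}(a). The error of the approximation by $m$ atoms and the term $mLe^{-L}$ are then both $O(Le^{-\EE(r)L})=o(w)$. Lemma \ref{lem:sieve} gives $R_n(\GG_2(p,K))\le(A+o(1))w$ with $A$ universal. Letting $r\to1$ from each side proves \eqref{eq:mom}.\qed

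\subsection{Proof of Theorem \ref{thm:ball}}

Constants in this proof may depend on $\rho$. Put $N_j:=\binom{d+j}j$ and $\eta:=\sqrt{d/(n\,k!)}$. The definition of $k$ and the assumption $n\ge d$ give
\begin{equation}\label{kfacts}
\frac{\max\{d,N_{k-1}\}}{\sqrt k}\le n\eta\le N_k,\qquad\log n\le3k\log(d+k),\qquad\frac d{k!\,\eta}=n\eta.
\end{equation}

\paragraph{Upper bound.}
Consider the Hilbert space valued map $v(u):=(\sqrt{3^j/j!}\,u^{\otimes j})_{j\ge1}$ on $B(\rho)$. By Lemma \ref{lem:moments}, $\chi^2(f_G\|f_{G'})\le A\|\int v\,d(G-G')\|^2$. We cover the set of vectors $\int v\,dG$ in two parts.

The components with $j\le k-2$, which are present only if $k\ge3$, lie in a ball of radius $A$ and dimension at most $N_{k-2}$. We have $N_{k-2}=N_{k-1}(k-1)/(d+k-1)$. By \eqref{kfacts}, this ball has a $\sqrt\eta$-net of log-cardinality at most
\[
AN_{k-2}\,k\log(d+k)\le Ak^2N_{k-1}\le Ak^3n\eta.
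\]

Since $\|u^{\otimes j}-u'^{\otimes j}\|\le j\rho^{j-1}\|u-u'\|$, the remaining components form a $\Lambda$-Lipschitz map, where $\Lambda^2=A_1^k/k!$ for a constant $A_1$. By the Sudakov--Fernique inequality, the image of this map has Gaussian width at most $\Lambda\rho\sqrt d$, and so does its closed convex hull. Sudakov's minoration states that a set of width $W$ has an $\epsilon$-net of log-cardinality at most $AW^2/\epsilon^2$ (see \cite[Chapter 7]{Vershynin} for both facts). For $\epsilon^2=A_1^k\eta$, this is at most $Ad/(k!\,\eta)=An\eta$.

Take the product of the two nets and move its points into the set being covered. We obtain a finite family $\mathcal N$ of laws on $B(\rho)$ with
\begin{equation}\label{net}
\log|\mathcal N|\le Ak^3n\eta,\qquad\sup_G\min_{G'\in\mathcal N}\Big\|\int v\,d(G-G')\Big\|^2\le A_2^k\eta,
\end{equation}
for a constant $A_2\ge1$. The upper bound follows from \eqref{birge}.

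\paragraph{Lower bound.}
Use the prior \eqref{prior} with $w=A_2^{-k/2}$. Apply \eqref{yb} to the densities $(1-w)\phi+wf_{G'}$ with $G'\in\mathcal N$. By \eqref{net}, $I\le A_3k^3n\eta$ for every $m$.

Let $l:=k+\lceil\log_2(A_4k^3)\rceil$, where $A_4:=24e^2(4A_3+1)$. Then $3\le l\le Ak$ and $l!\le k!\,l^{l-k}\le A^kk!$. If $d<l$, then $n\eta\le N_k\le2^{d+k}\le A^k$, and \eqref{twopoint} gives the result. So assume that $d\ge l$. Then
\[
D_l\ge\binom{d+l-2}l\ge\frac{N_l}6\ge\frac{2^{l-k}N_k}6\ge\frac{A_4k^3N_k}6.
\]

We apply Lemma \ref{lem:dv} with $\kappa=P_l$, $s=l$, $b=d/(4l+4)$ and $m=\lceil4A_3k^3n\eta/b\rceil$. The first condition in \eqref{dvcond} holds by the choice of $m$. By \eqref{hyper}, $\|P_l(T)\|^2_{2+2/l}\le e^2/D_l$. By \eqref{kfacts}, $mb\le(4A_3+1)k^3N_k$. The second condition therefore holds by the choice of $A_4$.

By Lemma \ref{lem:dv} and \eqref{schoenberg}, the $l$th moments of the mixing measures of $f_\bt$ and $f_{\bt'}$ satisfy $\E\Delta_l^2\ge w^2\rho^{2l}2^{-l}/m$. Also $m\le Ak^4n\eta/d$, by \eqref{kfacts}. Lemma \ref{lem:moments} and \eqref{replica} now give
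\[
R_n(B(\rho))\ge\frac{A^{-k}}{k!\,m}\ge A^{-k}\frac d{k!\,n\eta}=A^{-k}\eta.
\]

\paragraph{The special cases.}
If $d\ge n^\alpha$, then $k$ is bounded in terms of $\alpha$. Suppose instead that $d=(\log n)^{a+o(1)}$ with $a\ge1$. For $j\sim x\log n/\log\log n$, Stirling's formula gives $\log(N_j\sqrt{j!})=(x(a-\frac12)+o(1))\log n$. Hence $k\sim\log n/((2a-1)\log\log n)$. It follows that $A^k=n^{o(1)}$ and $\eta=n^{-a/(2a-1)+o(1)}$.\qed

\subsection{Proof of Proposition \ref{prop:est}}

\paragraph{Part (a).}
Let $\mathcal U$ be the set of points of $n^{-1}\mathbb Z^d$ within $\ell_\infty$ distance $n$ of one of the first $\lfloor n/2\rfloor$ observations. Then $\log|\mathcal U|\le Ad\log n$. Apply \eqref{birge} to the remaining observations. The candidates are the equally weighted mixtures of $m$ points of $\mathcal U$, with repetitions allowed and $m\ge1$ arbitrary, and the weights are $\Delta=m\log(3|\mathcal U|)$.

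In the analysis we may assume that $n$ exceeds a universal constant and that $C:=C(\Theta)\le L$. Partition $\Theta$ into at most $e^{C+2}$ cells of diameter at most $2\rho_0$, as in Lemma \ref{lem:sieve}. The cells that generated none of the first $\lfloor n/2\rfloor$ observations have expected total mass at most $Ae^C/n$. Outside an event of probability $A/n$, every point of every other cell is within Euclidean distance $\sqrt d/n$ of $\mathcal U$.

Condition $G$ on the latter cells, apply Lemma \ref{lem:sample} with $a\equiv1$ together with \eqref{info2}, and round the atoms to $\mathcal U$. The risk is at most
\[
A\Big\{\frac{e^C}n+\frac{m^{-\lambda}e^{\lambda(1+\lambda)C}}{1-\lambda}+\frac{md\log n}n\Big\}.
\]
Choose $m$ and $\lambda$ as in the proof of Theorem \ref{thm:rate}(a), and bound the first term using $\EE(r)\le1-r$ for $r\le1$.

\paragraph{Part (b).}
The optimality conditions \cite{Lindsay} state that $n^{-1}\sum_i\phi_u(X_i)/f_{\hat G}(X_i)\le1$ for all $u$, with equality $\hat G$-almost everywhere. Taking $u=X_i$ gives $f_{\hat G}(X_i)\ge\phi(0)/n$. Integrating the equality over $B:=B(\delta\sqrt d/2)$ gives
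\[
\hat G(B)=\frac1n\sum_i\frac{\int_B\phi_u(X_i)\,d\hat G(u)}{f_{\hat G}(X_i)}\le\frac1n\sum_i\min\big\{1,\ ne^{-\mathrm{dist}(X_i,B)^2/2}\big\}.
\]
Since $\|X_i\|/\sqrt d\to1$ in probability and $(1-\delta/2)^2/2>1/2-\delta$, the right side has mean tending to zero. Hence the mass that $f_{\hat G}$ gives to $\{\|x\|^2\ge(1+\delta^2/8)d\}$ tends to one in probability. The mass that $\phi$ gives to this set tends to zero, so $h^2(f_{\hat G},\phi)\to2$ in probability.\qed

\begin{thebibliography}{99}\small
\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{BNR} A.~S.~Bandeira, J.~Niles-Weed and P.~Rigollet. Optimal rates of estimation for multi-reference alignment. \emph{Math. Stat. Learn.} 2 (2020).
\bibitem{Birge} L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).
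\bibitem{CW} J.~Chen and Y.~Wu. Sharp regret--Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
\bibitem{Chen} W.-K.~Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.
\bibitem{DX} F.~Dai and Y.~Xu. \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer, 2013.
\bibitem{DJ} D.~Donoho and J.~Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32 (2004).
\bibitem{DWYZ} N.~Doss, Y.~Wu, P.~Yang and H.~H.~Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51 (2023).
\bibitem{GvdV} S.~Ghosal and A.~W.~van der Vaart. Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} 29 (2001).
\bibitem{GGNP} Z.~Goldfeld, K.~Greenewald, J.~Niles-Weed and Y.~Polyanskiy. Convergence of smoothed empirical measures with applications to entropy estimation. \emph{IEEE Trans. Inform. Theory} 66 (2020).
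\bibitem{HV} T.~S.~Han and S.~Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory} 39 (1993).
\bibitem{HJW} Y.~Han, J.~Jiao and T.~Weissman. Minimax estimation of discrete distributions under $\ell_1$ loss. \emph{IEEE Trans. Inform. Theory} 61 (2015).
\bibitem{Hayashi} M.~Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. \emph{IEEE Trans. Inform. Theory} 52 (2006).
\bibitem{HM} S.~Hundrieser and T.~Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.
\bibitem{Ingster} Yu.~I.~Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6 (1997).
\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{JPW} Z.~Jia, Y.~Polyanskiy and Y.~Wu. Entropic characterization of optimal rates for learning Gaussian mixtures. arXiv:2306.12308.
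\bibitem{KG} A.~K.~H.~Kim and A.~Guntuboyina. Minimax bounds for estimating multivariate Gaussian location mixtures. \emph{Electron. J. Stat.} 16 (2022). arXiv:2012.00444.
\bibitem{LB} J.~Q.~Li and A.~R.~Barron. Mixture density estimation. \emph{Advances in Neural Information Processing Systems} 12 (1999).
\bibitem{Lindsay} B.~G.~Lindsay. The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11 (1983).
\bibitem{PW} Y.~Polyanskiy and Y.~Wu. \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.
\bibitem{RPM} A.~Rakhlin, D.~Panchenko and S.~Mukherjee. Risk bounds for mixture density estimation. \emph{ESAIM Probab. Stat.} 9 (2005).
\bibitem{RBO} E.~Romanov, T.~Bendory and O.~Ordentlich. On the role of channel capacity in learning Gaussian mixture models. arXiv:2202.07707.
\bibitem{SG} S.~Saha and A.~Guntuboyina. On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \emph{Ann. Statist.} 48 (2020).
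\bibitem{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WL} X.~Wang and Z.~Li. Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.
\bibitem{Wyner} A.~D.~Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21 (1975).
\bibitem{YB} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27 (1999).
\bibitem{Zhang} C.-H.~Zhang. Generalized maximum likelihood estimation of normal mixture densities. \emph{Statist. Sinica} 19 (2009).
\end{thebibliography}

\end{document}
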